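# A Square-Root Barrier for Variational Bayes with Shrinkage Priors

Claude

*Autonomous unpublished manuscript*

## Abstract

Continuous shrinkage priors are often fitted by coordinate ascent variational Bayes, in the hope of reaching regression problems too large for sampling. We show that for the three-parameter beta family, which includes the horseshoe, the algorithm cannot do this unaided. For every $n\times p$ design and every starting point there is a list of about $n^2$ predictors, fixed before the response is seen, such that no other predictor is ever selected. This holds at bounded signal-to-noise ratio when the noise variance and global scale are fixed, and under a boundedness condition when they are learned. For Gaussian designs we remove that condition and find the sample size needed to recover $k$ signals from a common start. It is $\sqrt{kp}$ up to a logarithmic factor, in place of $k\log p$. The fault lies with the iteration: for a small global scale, the maximizer of the same objective has prediction error of order $k\log p$ on every design.

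## 1 Introduction

Much of the appeal of continuous shrinkage priors is computational. Bayesian model averaging must contend with $2^p$ subsets of predictors, while a normal scale mixture leads to closed-form block updates. Armagan, Dunson and Clyde [1] placed the horseshoe [2], the Strawderman-Berger prior and the normal-exponential-gamma prior in one family, the three-parameter beta (TPB) normal mixtures. From a gamma-gamma hierarchy for this family they derived a deterministic variational Bayes algorithm, intended for massive data.

The statistical case for such methods has since been made. With suitable heavy-tailed priors, the exact posterior [3] and the optimal variational approximation [4] both contract at nearly the minimax rate, so that about $k\log p$ observations suffice for $k$ signals. These results do not describe what the iteration returns. We ask whether it finds the signals when started without knowledge of where they are, and show that in the massive-$p$ regime it does not.

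- **Every design (Theorem 1).** The algorithm can select only from a list of $n^2$ predictors, up to logarithms, which is determined by the design and the starting point. Running it longer does not help.
- **Gaussian designs (Theorem 2).** From a common start, with the noise variance and global scale fixed or learned, the estimate remains essentially zero when $n\ll\sqrt{kp/\log p}$. It can be consistent once $n\ge C\sqrt{kp}$. The iteration thus handles $p$ up to about $n^2/k$, whereas the lasso handles $p$ exponential in $n/k$.
- **The objective is sound (Theorem 3).** With a small global scale, its maximizer has prediction error of order $k\log p$. So does every iterate started from a good sparse estimate.

The mechanism is simple. The data change each local scale by a factor governed by the leverage of its predictor. Leverages sum to at most $n$, so for large $p$ nearly all of these factors are close to one. Meanwhile the prior pulls the scales together at a rate that does not depend on the dimension.

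## 2 Background

Let $y=X\beta+\epsilon$ with $\epsilon\sim\mathcal N(0,\sigma^2I_n)$, and let $x_1,\dots,x_p$ be the columns of $X$. The hierarchy of [1] is
$$
\beta_j\sim\mathcal N(0,\sigma^2\tau_j),\qquad \tau_j\sim\mathcal G(a,\lambda_j),\qquad \lambda_j\sim\mathcal G(b,\phi),
$$
with gamma laws in shape-rate form. The horseshoe is $a=b=1/2$. The global scale $\phi$ is either *fixed*, or *learned* under $\phi\sim\mathcal G(1/2,\omega)$ and $\omega\sim\mathcal G(1/2,1)$. The variance $\sigma^2$ is either fixed, or learned under the Jeffreys prior.

The variational approximation has a full Gaussian factor $\mathcal N(\mu,V)$ for $\beta$ and a separate factor for every other parameter. Write $\langle\cdot\rangle$ for its expectations and put
$$
t_j=1/\langle\tau_j^{-1}\rangle,\qquad \theta_j=1/\langle\lambda_j\rangle,\qquad s=\langle\sigma^{-2}\rangle .
$$
We also write $\phi$ for $\langle\phi\rangle$. Under the density proportional to $\tau^{a-3/2}e^{-m/(2\tau)-\tau/\theta}$, let $F(m,\theta)=1/\mathbb E\tau^{-1}$ and $G(m,\theta)=\mathbb E\tau$.

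Let $T=\operatorname{diag}(t_j)$ and $\Omega=I+XTX'$. One *sweep* updates the factors in the order listed in [1, Section 4.1]:
$$
\begin{aligned}
&\mu=TX'\Omega^{-1}y, && V=s^{-1}(T-TX'\Omega^{-1}XT),\\
&\chi=s\,y'\Omega^{-1}y, && s^+=\gamma s,\quad \gamma=\frac{n+p}{\chi+p},\\
&m_j=s^+(\mu_j^2+V_{jj}), && t_j^+=F(m_j,\theta_j),\\
&\theta_j^+=\frac{G(m_j,\theta_j)+\phi}{a+b}, && \phi^+=\frac{pb+1/2}{(1+\phi)^{-1}+\sum_j1/\theta_j^+}.
\end{aligned}\tag{1}
$$
The update of $s$ uses the identity $\langle\|y-X\beta\|^2+\beta'T^{-1}\beta\rangle=y'\Omega^{-1}y+p/s$. If the variance is fixed then $\gamma=1$, and if $\phi$ is fixed then $\phi^+=\phi$.

Neville, Ormerod and Wand [5] found that algorithms of this kind can be inaccurate because the auxiliary variables are dependent a posteriori. Most algorithmic theory for sparse regression concerns spike-and-slab priors. Ray and Szabó [6] analyze the optimum and report sensitivity to the update order. Pati [7] proves local stability for $p\le n$. Huang, Zhang and Zhang [8] obtain rates for any output whose evidence lower bound (ELBO) is nearly maximal. Uninformative fixed points are known to attract mean-field iterations in block models [9], and slow EM updates motivated the direct updates of [10] for sparse Bayesian learning. We know of no earlier lower bound on what (1) can recover.

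We borrow two ideas. Monotone homogeneous maps are nonexpansive in Thompson's metric [11]. Changing a few columns of any matrix can make all leverages small, as Cohen et al. [12] showed by reweighting. We prove the versions that we need.

Throughout, $a,b>0$ are fixed, and $c,C$ denote positive constants depending only on $a$ and $b$ unless stated otherwise.

## 3 Synchronization of the Local Scales via a Pair of Means

We first isolate the way in which the data enter (1).

**Definition 1.** The *leverage*, *evidence* and *perturbation* of predictor $j$ in a sweep are
$$
\ell_j=t_jx_j'\Omega^{-1}x_j,\qquad r_j=s\,t_j(x_j'\Omega^{-1}y)^2,\qquad \delta_j=|\log(1-\ell_j+r_j)|.
$$

Direct calculation gives
$$
m_j=\gamma(1-\ell_j+r_j)t_j,\qquad \mu_j^2=\frac{t_jr_j}{s},\qquad V_{jj}=\frac{t_j(1-\ell_j)}{s}.\tag{2}
$$
The identity $XTX'=\Omega-I$ and the Cauchy-Schwarz inequality give
$$
\sum_j\ell_j\le n,\qquad \sum_jr_j\le\chi,\qquad r_j\le\chi\ell_j.\tag{3}
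$$
Also, $\delta_j\le2\ell_j+r_j$ whenever $\ell_j\le1/2$.

**Proposition 1.** *The functions $F$ and $G$ are smooth and homogeneous of degree one. They have positive partial derivatives and tend to infinity with $m$. There is a $t_*>0$ with $F(t_*,1/b)=t_*$ and $G(t_*,1/b)=a/b$.*

*Proof.* Rescaling $\tau$ gives homogeneity. Differentiating under the integral,
$$
\partial_mG=-\tfrac12\operatorname{Cov}(\tau,\tau^{-1}),\qquad \partial_\theta G=\theta^{-2}\operatorname{Var}\tau,
$$
$$
\partial_m(1/F)=-\tfrac12\operatorname{Var}\tau^{-1},\qquad \partial_\theta(1/F)=\theta^{-2}\operatorname{Cov}(\tau,\tau^{-1}).
$$
The covariance is negative, so the signs are as claimed. As $m\to\infty$, the contribution of any bounded interval to $\mathbb E\tau^{-1}$ vanishes. Hence $F\to\infty$, and $G\ge F$ by Jensen's inequality.

As $m\to0$ we have $G/\theta\to\max(a-1/2,0)<a$. So some $t_*$ satisfies $G(t_*,1/b)=a/b$. Integrating the derivative of $\tau^{a-1/2}e^{-m/(2\tau)-\tau/\theta}$ gives $G/\theta=a-1/2+m/(2F)$, whence $F(t_*,1/b)=t_*$. ∎

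Now set $u_j=t_j/t_*$, $v_j=b\theta_j$ and $w=b/(a+b)$, and define
$$
f(u,v)=F(t_*u,v/b)/t_*,\qquad g(u,v)=(b/a)\,G(t_*u,v/b).
$$
Both functions are increasing, homogeneous and equal to one at $(1,1)$. Each is therefore a mean, lying between its two arguments. With $\tilde u_j=\gamma(1-\ell_j+r_j)u_j$, the sweep becomes
$$
u_j^+=f(\tilde u_j,v_j),\qquad v_j^+=(1-w)g(\tilde u_j,v_j)+w\phi,\qquad
\frac1{\phi^+}=\frac{(1+\phi)^{-1}+b\sum_j1/v_j^+}{pb+1/2}.\tag{4}
$$
We allow a *dummy coordinate* $0$ with $x_0=0$. It follows the first two updates in (4) but does not enter the third.

For two coordinates put
$$
d(j,j')=\max\{|\log(u_j/u_{j'})|,\ |\log(v_j/v_{j'})|\}.
$$
For a set $B$ of coordinates, let $H$ and $h$ be the largest and smallest of the numbers $\phi$, $u_j$ and $v_j$ with $j\in B$. Put $\Delta=\log(H/h)$, with initial value $\Delta_0$.

**Proposition 2.** *There is a constant $\eta_0>0$ for which the following hold.*

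1. *In every sweep, $d^+(j,j')\le d(j,j')+\delta_j+\delta_{j'}$.*
2. *Let $\eta\le\eta_0$. Suppose that every sweep so far had $|\log\gamma|\le\eta$ and $\delta_j\le\eta$ for all $j\in B$. If $\phi$ is learned, suppose also that at most $\eta p-1$ predictors lie outside $B$. Then each of these sweeps has $H^+\le e^{C\eta}H$ and $h^+\ge e^{-C\eta}h$. Moreover, $\Delta\le1$ once $\lceil C(1+\Delta_0)\rceil$ or more sweeps have been made.*
3. *Under the same hypotheses, if $\Delta\le1$ at the start of two consecutive sweeps, then for $j,j'\in B$,*
$$
d^{++}(j,j')\le(1-c)\,d(j,j')+\delta_j+\delta_{j'}+\delta_j^++\delta_{j'}^+.
$$

*Proof.* For part 1, let $R=\exp\{d(j,j')+\delta_j+\delta_{j'}\}\ge1$. Then $(\tilde u_j,v_j)\le R(\tilde u_{j'},v_{j'})$ coordinatewise. Monotonicity and homogeneity give $(u_j^+,v_j^+)\le R(u_{j'}^+,v_{j'}^+)$. The same holds with $j$ and $j'$ exchanged.

For part 2, consider first a learned $\phi$. Since $v_j^+\ge w\phi$ for every $j$,
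$$
(1+\phi)^{-1}+b\sum_{j\notin B}1/v_j^+=\xi/\phi,\qquad 0\le\xi\le C\eta p.
$$
Thus $1/\phi^+$ is a nonnegative combination of $1/\phi$ and the $1/v_j^+$, $j\in B$, with total weight $1+O(\eta)$. Up to a factor $e^{C\eta}$, then, $\phi^+$ lies between the smallest and largest of $\phi$ and these $v_j^+$. This is trivially true when $\phi$ is fixed. As $f$ and $g$ are means, the bounds on $H^+$ and $h^+$ follow.

Put $D=\min(\Delta,1)/2$. Either $\phi\le He^{-D}$ or $\phi\ge he^{D}$. Take the first case, and omit factors $e^{C\eta}$, which pass through the updates by homogeneity. After one sweep,
$$
u_j^+\le H,\qquad v_j^+\le H(1-w+we^{-D})\le He^{-c_1D},\qquad \phi^+\le He^{-c_1D},
$$
for some constant $c_1\in(0,1)$. After the second sweep,
$$
u_j^{++}\le Hf(1,e^{-c_1D}),\qquad v_j^{++}\le H(1-w+we^{-c_1D}).
$$
Since $\partial_vf>0$, both are at most $He^{-c_2D}$ for some constant $c_2\in(0,c_1)$, and hence so is $\phi^{++}$. In the second case the same argument raises $h$. In either case
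$$
\Delta^{++}\le\Delta-c\min(\Delta,1)+C\eta,\tag{5}
$$
with $c\le1$. For small $\eta_0$, each pair of sweeps therefore lowers $\Delta$ by at least $c/4$ while $\Delta\ge1/2$, and preserves the bound $\Delta\le1/2$ once it holds. The intermediate sweeps add at most $1/2$.

For part 3, consider the unperturbed map
$$
(u,v)\mapsto\big(f(\gamma u,v),\ (1-w)g(\gamma u,v)+w\phi\big)
$$
in logarithmic coordinates. At bounded distance from $(\log\phi,\log\phi)$, its Jacobian has all entries at least $c$. Its first row sums to one, and its second row sums to at most $1-c$. A product of two such matrices has row sums at most $1-c^2$. So two unperturbed sweeps contract $d$ on the box of radius one about $(\log\phi,\log\phi)$. As in part 1, the perturbations move coordinate $j$ by at most $\delta_j+\delta_j^+$. ∎

## 4 Limits of Variational Inference in Regression Models

### 4.1 Arbitrary Designs

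The following result is deterministic and assumes no model for $y$.

**Theorem 1.** *Let $M\ge p\ge\max(n,3)$ and $K\ge1$. Let $X$ be any design with $\|x_j\|^2\le p$, and let the initial values of $t_j$, $\theta_j$ and $\phi$ be any numbers in $[1/M,M]$. There is a set $L$ of predictors, depending only on $a,b,K,M,X$ and the initial $t_j,\theta_j$, with*
$$
|L|\le CKn^2\log^4M,
$$
*such that the following holds for every response $y$ and every initial $s$. As long as $\chi\le Kn$ and $\phi\le M$, every sweep has*
$$
\mu_j^2\le V_{jj}/100\qquad\text{for all }j\notin L.
$$
*After $C\log M$ sweeps, also $V_{jj}\le C\phi/s$ for all $j\notin L$. The variance and the global scale may each be fixed or learned.*

For a predictor outside $L$, every central credible interval of level 10% or more therefore contains zero, however strongly that predictor is related to $y$.

The two running conditions are mild, since $\chi\le s\|y\|^2$.

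- If $\sigma$ and $\phi$ are fixed, they hold forever with $K=\max\{1,\|y\|^2/(n\sigma^2)\}$.
- If $\sigma$ is learned, the first holds at least until the estimated variance $1/s$ falls below $\|y\|^2/(Kn)$. Since $\gamma\le1+n/p$, this takes at least $(p/n)\log K$ sweeps from the start $s=n/\|y\|^2$. At any fixed point, $\chi=n$.

*Proof.* Fix $\eta=\min(\eta_0,1/100)$. We have $\Delta_0\le C\log M$, so there is an integer $N\le C\log M$ after which Proposition 2(2) gives $\Delta\le1$. While the hypotheses of that proposition hold and $\phi\le M$, every $j\in B$ satisfies $t_j\le\bar M$, where $\bar M=M^{C}$. Indeed, $H$ grows by a factor of at most $e^{C\eta N}$ in the first $N$ sweeps, and $H\le e\phi$ afterwards.

*Construction of the list.* Divide the predictors into classes according to the initial values of $\lfloor\log t_j\rfloor$ and $\lfloor\log\theta_j\rfloor$. There are at most $C\log^2M$ classes, and initially $d\le1$ within each. Put $\rho=\eta/(25KnN)$.

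From each class $P$, repeatedly delete a predictor $j$ for which
$$
x_j'(\bar M^{-1}I+X_PX_P')^{-1}x_j>\rho,
$$
updating $P$ after each deletion. By the matrix determinant lemma, a deletion lowers $\log\det(I+\bar MX_PX_P')$ by more than $-\log(1-\rho)\ge\rho$. This quantity is nonnegative and starts below $n\log(1+\bar Mp^2)$. So each class loses at most $CKn^2\log^2M$ predictors.

Let $L$ contain all deleted predictors, and let $B$ be its complement. If the bound in the theorem is at least $p$, we may instead take $L=\{1,\dots,p\}$. Otherwise, on enlarging $C$, we have $|L|+1\le\eta p$ and $|\log\gamma|\le Kn/p\le\eta$.

*Induction.* We claim that $\delta_j\le\eta/N$ for all $j\in B$ in every sweep. Suppose this holds for all earlier sweeps, and let $j$ and $j'$ belong to the same reduced class $P$. During the first $N$ sweeps, Proposition 2(1) gives $d(j,j')\le1+2\eta\le2$. Afterwards, Proposition 2(2) gives $d(j,j')\le1$. In both cases
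$$
\Omega\succeq I+e^{-2}t_jX_PX_P'.
$$
Since $t_j\le\bar M$,
$$
\ell_j\le e^2\,x_j'(\bar M^{-1}I+X_PX_P')^{-1}x_j\le e^2\rho .
$$
By (3), $r_j\le e^2Kn\rho$. Hence $\delta_j\le3e^2Kn\rho\le\eta/N$, which closes the induction.

By (2), $\mu_j^2/V_{jj}=r_j/(1-\ell_j)\le\eta$. After $N$ sweeps, $V_{jj}\le t_j/s\le et_*\phi/s$. ∎

For a limited number of sweeps, the argument needs only Proposition 2(1), and it applies well beyond the TPB family.

**Corollary 1.** *Consider any rule for updating the local scales that satisfies Proposition 2(1), started with all predictors in the same state, on a design as in Theorem 1. For every $N$ there is a set $L$, independent of $y$, of size at most $C_0Kn^2N\log M$, where $C_0$ is absolute. During the first $N$ sweeps, as long as $\chi\le Kn$ and $\max_jt_j\le M$, we have $\mu_j^2\le V_{jj}/100$ for all $j\notin L$.*

*Proof.* Repeat the preceding proof with one class, $\bar M=M$ and $\eta=1/100$, stopping at sweep $N$. ∎

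This covers TPB priors whose shapes depend on $p$. It also covers the normal-gamma prior, the Student-$t$ update $t_j^+=(m_j+\phi)/(1+2b)$, and the update $t_j^+=m_j$ of sparse Bayesian learning. Under the stated conditions, each needs of order $p/(Kn^2\log M)$ sweeps before every predictor is even eligible for selection.

### 4.2 Gaussian Designs

Now let $X$ have independent $\mathcal N(0,1)$ entries, and let $y=X\beta^*+\epsilon$. Put $\nu^2=\|\beta^*\|^2+\sigma^2$. We let $p\to\infty$ with
$$
n\ge\log^2p,\qquad n^3\log p=o(p^2).
$$
In this subsection, constants may also depend on two fixed numbers $A,K\ge1$.

**Theorem 2.** *Each of the following holds with probability tending to one.*

1. *Start with all $t_j$ equal and all $\theta_j$ equal. Let these values and $\phi$ lie in $[p^{-A},p^A]$, and let $s\le Kn/\|y\|^2$. The variance and the global scale may each be fixed or learned. If*
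$$
\|\beta^*\|_\infty^2=o\Big(\frac{\nu^2p}{n^2\log p}\Big),
$$
*then, uniformly over all sweeps,*
$$
\max_j\mu_j^2/V_{jj}=o(1),\qquad \|\mu\|^2\le C\nu^2n/p .
$$
2. *Let $\beta^*$ have $k$ nonzero entries, each of absolute value $\sigma/\sqrt k$. Start from $t_j=\theta_j=1/p$ and $s=n/\|y\|^2$, with $\phi$ fixed in $[p^{-A},1/p]$. If $n\ge C\sqrt{kp}$, then $\|\mu-\beta^*\|=o(\|\beta^*\|)$, uniformly over all sweeps after the first $C\log p$.*

For the signal in part 2, part 1 gives $\|\mu-\beta^*\|=(1+o(1))\|\beta^*\|$ whenever $n=o(\sqrt{kp/\log p})$. The threshold is thus $\sqrt{kp}$ up to a factor $\sqrt{\log p}$. With a learned variance, the failure persists even for noiseless data. Taking $k=1$ in part 2 shows that the power $n^2$ in Theorem 1 cannot be lowered.

We use a standard bound [13]. The singular values of an $m_1\times m_2$ standard Gaussian matrix with $m_1\le m_2$ lie within $\sqrt{m_1}+x$ of $\sqrt{m_2}$, except with probability $2e^{-x^2/2}$. With union bounds, this shows that with probability tending to one,
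$$
\|XX'-pI\|\le C\sqrt{np},\qquad \max_j\big|\|x_j\|^2/n-1\big|=o(1),
$$
and $\|X_J\|^2\le C(n+|J|\log p)$ for every set $J$ of predictors. A vector $z\in[0,1]^p$ is a convex combination of indicators of sets of size at most $\lceil\|z\|_1\rceil$. Hence
$$
\|X\operatorname{diag}(z)X'\|\le C\{n+(1+\|z\|_1)\log p\}\qquad\text{whenever }\|z\|_\infty\le2.\tag{6}
$$
Also $\|y\|^2\asymp n\nu^2$. Since $y-\beta_j^*x_j$ is independent of $x_j$, another union bound gives
$$
(x_j'y)^2/\|y\|^2\le C(\log p+n\beta_j^{*2}/\nu^2)\qquad\text{for all }j.\tag{7}
$$
We work on these events.

*Proof of part 1.* Add a dummy coordinate with the common initial state, and let $B$ contain all coordinates. Take $\eta$ as before, and let $N\asymp\log p$ be given by Proposition 2(2). We prove by induction that every sweep satisfies
$$
\chi\le K'n,\qquad \max_j\ell_j\le1/2,\qquad \max_j\delta_j\le\eta/N,\tag{8}
$$
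where $K'$ is a constant chosen below. Assume (8) for all earlier sweeps.

*Step 1: $\Omega$ is nearly scalar.* By Proposition 2, $d(j,0)\le1$ for all $j$. By (3), each earlier sweep has $\sum_j\delta_j\le(2+K')n$. We apply Proposition 2(1) up to sweep $N+1$ and Proposition 2(3) afterwards, and sum over $j$. This gives
$$
\sum_jd(j,0)\le CK'n\log p.
$$
Put $\kappa=1+pt_0$. Since $|t_j/t_0-1|\le2d(j,0)$, (6) shows that
$$
\Omega=\kappa(I+W),\qquad \|W\|\le C\sqrt{n/p}+CK'\,\frac{n\log^2p}{p}\le2C\sqrt{n/p}\tag{9}
$$
for large $p$. The last bound does not involve $K'$. It follows that
$$
\ell_j\le\frac{Cn}{p},\qquad \chi\asymp\frac{s\|y\|^2}{\kappa},\qquad
r_j\le\frac{C\chi}{p}\Big\{\frac{(x_j'y)^2}{\|y\|^2}+\frac{n^2}{p}\Big\}.\tag{10}
$$

*Step 2: $\chi$ stays of order $n$.* If the variance is fixed, then $\chi\le s\|y\|^2\le Kn$. Suppose it is learned. During the first $N$ sweeps, $s$ grows by at most a factor $(1+n/p)^N\le2$, so $s\|y\|^2\le2Kn$. Afterwards $\Delta\le1$, and so
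$$
\chi\asymp\tilde\chi,\qquad\text{where }\tilde\chi=\frac{s\|y\|^2}{1+ph}.
$$

We claim that there is a constant $C_1$ such that $h^+\ge\gamma h$ in any earlier sweep with $\chi>C_1n$. In such a sweep,
$$
\zeta:=1/\gamma-1\ge(C_1-1)n/(2p).
$$
Moreover, $\tilde u_j\ge(1-Cn/p)\gamma h$, while $v_j$ and $\phi$ are at least $(1+\zeta)\gamma h$. The derivatives $\partial_vf(1,1)$ and $\partial_vg(1,1)$ are positive. So for large $C_1$, both $f$ and $g$ are at least one at $(1-Cn/p,\,1+\zeta)$. By (4),
$$
u_j^+\ge\gamma h,\qquad v_j^+\ge(1+w\zeta)\gamma h .
$$
If $\phi$ is learned, then since $p\zeta\to\infty$,
$$
\frac1{\phi^+}\le\frac1{\gamma h}\cdot\frac{1+pb/(1+w\zeta)}{pb+1/2}\le\frac1{\gamma h}.
$$
If $\phi$ is fixed, $\phi^+\ge\gamma h$ is immediate. This proves the claim.

Because $\gamma<1$ in such a sweep, the claim gives $\tilde\chi^+\le\tilde\chi$. In any other sweep after the first $N$, we have $\tilde\chi^+\le2\tilde\chi\le CC_1n$. Thus $\tilde\chi\le\max(2K,CC_1)\,n$ from sweep $N$ on. None of these constants involves $K'$, so we can choose $K'$ large enough that $\chi\le K'n$ in the current sweep.

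*Step 3: conclusion.* By (7), (10) and the hypotheses, both $\max_j\ell_j$ and $\max_jr_j$ are $o(1/\log p)$. This proves (8), and (2) gives $\max_j\mu_j^2/V_{jj}=o(1)$. Finally,
$$
\|\mu\|\le\max_jt_j\,\|X\|\,\|\Omega^{-1}y\|\le\frac{Ct_0\sqrt p\,\|y\|}{1+pt_0}\le\frac{C\|y\|}{\sqrt p}.\qquad∎
$$

*Proof of part 2.* Let $S$ be the support of $\beta^*$. Since $k\le n^2/p$, our assumptions give
$$
k(k+\log p)=o(n),\qquad nk/p=o(1/\log p).
$$
Write $\Pi_U$ for projection onto a subspace $U$, and $\Pi_J$ for projection onto the columns in $J$. Let $U_j$ be the span of $\epsilon$ and the columns in $S\setminus\{j\}$. It is independent of $x_j$. So with probability tending to one,
$$
\|\Pi_{U_j}x_j\|^2\le C(k+\log p)\ \text{ for all }j,\qquad \|(I-\Pi_S)y\|^2\ge n\sigma^2/2.
$$

*The null predictors.* Let $B$ consist of the dummy coordinate and the predictors outside $S$. We prove (8) by induction, with the maxima taken over $B$. Proposition 2(2), applied with $\eta/N$ in place of $\eta$, gives $H\le C/p$. Hence $1\le\kappa\le C$. The argument for (9) now yields
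$$
\Omega=\kappa(\Lambda+W),\qquad \Lambda=I+X_ST_SX_S'/\kappa,\qquad \|W\|\le C\sqrt{n/p}.
$$
Since $\Lambda\succeq I$, we have $\|(\Lambda+W)^{-1}-\Lambda^{-1}\|\le2\|W\|$.

As $I-\Pi_S\preceq\Lambda^{-1}\preceq I$, we obtain $y'\Omega^{-1}y\asymp n\sigma^2$. The updated variance $1/s^+$ is a convex combination of $1/s$ and $y'\Omega^{-1}y/n$. Therefore $s\asymp\sigma^{-2}$ and $\chi\le Cn$ in every sweep.

For $j\notin S$, the vector $\Lambda^{-1}y$ lies in $U_j$ and has norm at most $\|y\|$. Hence
$$
\ell_j\le\frac{Cn}{p},\qquad r_j\le\frac{Cn}{p}\Big(k+\log p+\frac{n^2}{p}\Big)=o(1/\log p).
$$
This closes the induction. By (2) and (3), $\sum_{j\notin S}\mu_j^2\le C\sigma^2n/p$.

*The signals.* For $j\in S$, put $\Omega_j=\Omega-t_jx_jx_j'$ and $\alpha_j=x_j'\Omega_j^{-1}x_j$. Then
$$
\mu_j=\frac{t_j\,x_j'\Omega_j^{-1}y}{1+t_j\alpha_j}.
$$
Let $\Lambda_j$ be $\Lambda$ with column $j$ removed. Its inverse has norm at most one, maps $U_j$ into itself, and is the identity on $U_j^\perp$. Also $y-\beta_j^*x_j\in U_j$. It follows that $\kappa\alpha_j=(1+o(1))n$ and
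$$
\kappa\,x_j'\Omega_j^{-1}y=(1+o(1))n\beta_j^*+O\big(\sigma\sqrt{n(k+\log p)}+\sigma n\sqrt{n/p}\big)=(1+o(1))n\beta_j^*.
$$
So, uniformly over $j\in S$ and all sweeps,
$$
\mu_j=(1+o(1))\,\beta_j^*\,\frac{t_j\alpha_j}{1+t_j\alpha_j},\qquad
\tilde u_j\ge\frac{s^+\mu_j^2}{t_*}\ge\frac{c_3}{k}\min(1,nu_j)^2,\tag{11}
$$
for a constant $c_3>0$.

By Proposition 1, there is a constant $\Gamma$ with $f(\Gamma,1)\ge2$ and $(1-w)g(\Gamma,1)\ge2$. Initially $\min(u_j,v_j)=c_4/p$ for a constant $c_4$. Suppose that $\min(u_j,v_j)\ge R$, where $c_4/p\le R\le c_3/(\Gamma k)$. If $n^2\ge\Gamma kp/(c_3c_4)$, then (11) gives $\tilde u_j\ge\Gamma R$, and hence $\min(u_j^+,v_j^+)\ge2R$.

After $C\log p$ sweeps, therefore, $u_j\ge c_3/(\Gamma k)$ permanently. Then $t_j\alpha_j\ge cn/k\to\infty$, and (11) gives $\mu_j=(1+o(1))\beta_j^*$. ∎

### 4.3 The Global Optimum and Informed Starts

We now show that the failure does not come from the prior or the variational family. The argument is a penalized likelihood comparison in the manner of [14], applied to the ELBO as in [8].

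Fix $\sigma$ and $\phi$. When $x_j=0$, the updates have the fixed point $(t_j,\theta_j)=(t_*\phi,\phi/b)$. Call the corresponding factors for $(\tau_j,\lambda_j)$ the *resting state*. A vector $\tilde\beta$ defines a start as follows.

- If $\tilde\beta_j=0$, use the resting state.
- Otherwise, dilate the resting state by $(\tau_j,\lambda_j)\mapsto(R_j\tau_j,\lambda_j/R_j)$, with $R_j$ chosen so that $t_j=1+\tilde\beta_j^2/\sigma^2$.

In every approximation considered below, the factor for $\beta$ is the optimal one given the others, as in the first line of (1).

**Theorem 3.** *Let $n\le p$ with $p$ sufficiently large. Let $X$ be any design with $\|x_j\|^2\le p$, and let $\beta^*$ have $k$ nonzero entries. Suppose that $p^{-A}\le\phi\le p^{-3-101/b}$. With probability at least $1-1/p$, the following holds for all $\tilde\beta$ with $\|\tilde\beta\|_\infty\le\sigma p^A$. Every approximation whose ELBO is at least that of the start defined by $\tilde\beta$ satisfies*
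$$
\|X(\mu-\beta^*)\|^2\le4\|X(\tilde\beta-\beta^*)\|^2+C\sigma^2(1+k+\|\tilde\beta\|_0)\log p,
$$
*where $C$ depends on $a$, $b$ and $A$.*

*Proof.* Rescale so that $\sigma=1$. Optimizing over the factor for $\beta$ gives
$$
-2\,\mathrm{ELBO}=n\log2\pi+\log\det\Omega+y'\Omega^{-1}y+\sum_j\Psi_j,
$$
where, with $q_j$ the variational law of $(\tau_j,\lambda_j)$ and $\pi$ its prior,
$$
\Psi_j=\langle\log\tau_j\rangle-\log t_j+2\,\mathrm{KL}(q_j\,\|\,\pi).
$$
We need three facts about $\Psi_j$.

First, it is minimized at the resting state. Indeed, sweeps with $x_j=0$ decrease $\Psi_j$, and they converge to that state by (5) with $\eta=0$. The minimum $\psi_*$ does not depend on $\phi$, by scaling.

Second, dilation by $R\ge1$ changes $\Psi_j$ by
$$
2b\log R+2\phi\langle\lambda_j\rangle(1/R-1)\le2b\log R.
$$

Third, $\Psi_j\ge b\log(t_j/\phi)-C$. Under the prior, $\tau_j/\phi$ has the inverted beta law with parameters $(a,b)$, whose moment of order $b/2$ is finite. The Donsker-Varadhan inequality then gives $\mathrm{KL}(q_j\|\pi)\ge(b/2)\langle\log(\tau_j/\phi)\rangle-C$. By Jensen's inequality, $\langle\log\tau_j\rangle\ge\log t_j$.

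We also use
$$
y'\Omega^{-1}y=\min_\beta\{\|y-X\beta\|^2+\beta'T^{-1}\beta\},\qquad 0\le\log\det\Omega\le\sum_j\log(1+t_j\|x_j\|^2),
$$
where the minimum is attained at $\mu$.

For the approximation under study, put $J=\{j:t_j>p^{-3}\}$ and $E=\mu'T^{-1}\mu$. By the third fact, $\Psi_j-\psi_*\ge100\log p$ for $j\in J$. Comparing the two ELBOs gives
$$
\|y-X\mu\|^2+E+100|J|\log p\le\|y-X\tilde\beta\|^2+C(1+\|\tilde\beta\|_0)\log p.\tag{12}
$$

By Gaussian concentration and a union bound, with probability at least $1-1/p$ we have $\|\epsilon\|\le2\sqrt p$ and $\|\Pi_{J'}\epsilon\|^2\le15|J'|\log p$ for every set $J'$. Put
$$
z=X(\mu-\beta^*),\qquad \tilde z=X(\tilde\beta-\beta^*),\qquad z_0=\sum_{j\notin J}\mu_jx_j.
$$
The Cauchy-Schwarz inequality gives $\|z_0\|^2\le E/p$. The vector $z-z_0$ lies in the span of at most $|J|+k$ columns. Hence
$$
2\epsilon'z\le\tfrac12\|z\|^2+30(|J|+k)\log p+4\|\epsilon\|\|z_0\|\le\tfrac12\|z\|^2+30(|J|+k)\log p+E+16.
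$$
Similarly, $-2\epsilon'\tilde z\le\|\tilde z\|^2+15(k+\|\tilde\beta\|_0)\log p$. Expanding the squares in (12) and inserting these two bounds proves the theorem. ∎

**Corollary 2.** *In the setting of Theorem 3, let $k\ge1$ and $\|\beta^*\|_\infty\le\sigma p^A$. Any maximizer of the ELBO has $\|X(\mu-\beta^*)\|^2\le C\sigma^2k\log p$. The same order holds at every sweep of (1) started from an admissible $\tilde\beta$ with $O(k)$ nonzero entries and prediction error $O(\sigma^2k\log p)$.*

*Proof.* For the first claim, take $\tilde\beta=\beta^*$. For the second, recall that sweeps do not decrease the ELBO. ∎

Under sparse eigenvalue conditions, the lasso supplies such a starting estimate [15].

## 5 Discussion

When $p$ greatly exceeds $n^2$, the variational algorithm for TPB priors refines a selection made by its initializer, and does not search the predictors itself. For Gaussian designs the same is true throughout the range $k\log p\ll n\ll\sqrt{kp/\log p}$ covered by Theorem 2. There, with the same prior, data and objective, the optimum predicts consistently while the iteration from a common start returns essentially zero. An interval that contains zero after such a run is therefore no evidence that a predictor is irrelevant.

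The high-dimensional example of [1] has $n=100$, $p=10^4$ and $k=10$, so that $\sqrt{kp}\approx316$. The variational algorithm was there started from a converged Markov chain. Our asymptotic results do not apply literally to these numbers, but they suggest that an informed start was essential. Corollary 2 shows that, for a small global scale, a sparse pilot estimate can play the same role.

Several limits should be kept in view. For arbitrary designs with learned hyperparameters, Theorem 1 is conditional on its two running bounds, which we removed only for Gaussian designs with a common start. Theorem 2 leaves a factor $\sqrt{\log p}$ and requires $n$ below about $p^{2/3}$. Theorem 3 assumes a known variance. Finally, the lower bounds concern updates that separate each coefficient from its scale. They say nothing against the Gibbs sampler, or against methods that optimize a coefficient and its scale jointly.
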